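# DECONVOLUTION WITH AN ARBITRARY BLUR: ENVELOPES AND SMALL DIVISORS

Claude

*Autonomous unpublished manuscript*

We study the recovery of a function of $d$ variables from its convolution with a known, compactly supported kernel, observed in Gaussian white noise. The Fourier transform of the kernel usually has zeros, and we make no assumption on their location or multiplicity. For compactly supported signals, we prove that the transform may be replaced by its local maximum at the cost of a logarithmic factor in the noise level. This holds for every kernel, every bounded function class and every bounded loss, and the logarithm cannot be removed. We deduce a formula for the degree of ill-posedness of an arbitrary blur. For periodic signals the zeros do matter, and we give a second formula, valid for every kernel and almost every period lattice when $d\ge2$. Finally, for convolutions of boxcars and for motion blur, we find the periodic minimax exponents over Besov classes under all $L_q$ losses. This answers a question of Johnstone and Raimondo, and shows that the known wavelet rates for a single boxcar are not optimal for sparse signals.

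## 1. Introduction.

1.1. *The problem and its background.* Let $\kappa$ be a probability measure supported in the ball $B_a=\{x\in\mathbb R^d:|x|\le a\}$. The data are

$$Y=\kappa\star f+\epsilon W, \tag{1}$$

where $W$ is white noise on $\mathbb R^d$, the noise level $\epsilon$ is known, and the unknown real function $f$ is supported in a ball $B_b$. We write $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\hat\kappa(\xi)=\int e_{-\xi}\,d\kappa$.

In the periodic version of the problem, $f=\sum_{k\in\Gamma}\theta_ke_k$ has its frequencies in a lattice $\Gamma$ of covolume one, and one period is observed. Equivalently,

$$y_k=r_k\theta_k+\epsilon z_k,\qquad r_k=\hat\kappa(k),\quad k\in\Gamma. \tag{2}$$

The standard theory assumes that $|\hat\kappa|$ decays regularly. For the common blurs of imaging, it oscillates between zero and its *envelope*

$$M_\rho(\xi)=\max_{|\eta|\le\rho}|\hat\kappa(\xi+\eta)|,\qquad\rho>0. \tag{3}$$

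Our aim is to decide when the accuracy of estimation is governed by the envelope, and to compute the loss when it is not. There are three reasons for doing so.

(i) For the boxcar, Hall, Ruymgaart, van Gaans and van Rooij (2001) found that the zeros are harmless when the signal has compact support. Johnstone and Raimondo (2004), henceforth JR, found that they slow the rate of convergence when it is periodic. Both arguments use the exact form of the kernel.

(ii) A blur may be produced by an aperture of any shape, a coded shutter or a curved camera path. Its zero set then has no usable description, so one would like a theory that does not refer to that set.

(iii) JR [Section 5.3] ask whether periodic rates can be calculated for the convolution of two different boxcars, and for linear motion blur in the plane. Both are instances of

$$r_k=\prod_{i=1}^m\frac{\sin\pi k\cdot v_i}{\pi k\cdot v_i},\qquad k\in\mathbb Z^d, \tag{4}$$

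which describes successive averaging along segments $v_1,\dots,v_m\in\mathbb R^d$.

Zeros have also received much attention in density deconvolution; see Groeneboom and Jongbloed (2003), Hall and Meister (2007) and Delaigle and Meister (2011). The most general treatment known to us is that of Belomestny and Goldenshluger (2021). They take $d=1$ and a transform whose zeros lie in finitely many arithmetic progressions. For the periodic boxcar, upper bounds over Besov classes are given by Johnstone, Kerkyacharian, Picard and Raimondo (2004) and Kerkyacharian, Picard and Raimondo (2007). Related work in analysis is discussed in Section 5.1.

1.2. *Degree of ill-posedness.* Let $R(\Theta,\epsilon)=\inf_{\tilde f}\sup_{f\in\Theta}E\|\tilde f-f\|_2^2$. For $\sigma>0$, the Sobolev classes in the two models are

$$\Theta_b^\sigma=\Big\{f:\operatorname{supp}f\subset B_b,\ \|f\|_{H^\sigma}^2:=\int(1+|\xi|^2)^\sigma|\hat f|^2\le1\Big\},$$

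$$\Theta_\Gamma^\sigma=\Big\{\theta:\sum_{k\in\Gamma}(1+|k|^2)^\sigma|\theta_k|^2\le1\Big\}.$$

Following JR, we define the degree of ill-posedness (DIP) $\alpha=\alpha(\kappa,\Theta)$, possibly infinite, by

$$\frac{\sigma}{\sigma+d/2+\alpha}=\liminf_{\epsilon\to0}\frac{\log R(\Theta,\epsilon)}{2\log\epsilon}. \tag{5}$$

A filter of exact order $|\xi|^{-\alpha}$ has DIP $\alpha$.

The main result, Theorem 1, says that model (1) is statistically almost unchanged when $\hat\kappa$ is replaced by $M_\rho$, provided that $\rho=o(\log1/\epsilon)$. Theorems 2 and 3 compute the DIP of an arbitrary kernel in the two models. In each case $2\alpha+d$ is the growth exponent of a regularized form of $\int_{|\xi|\le N}|\hat\kappa|^{-2}$. Theorem 4 treats (4) over the Besov scale. Some particular values follow. The last column refers to almost all segments or lattices, and the first row is the previously known boxcar case.

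| Blur | Compact support | Periodic |
|---|---|---|
| one boxcar, $d=1$ | $1$ | $3/2$ |
| $m$ different boxcars, $d=1$ | $m$ | $m+1/2$ |
| linear motion, $d=2$ | $1$ | $2$ |
| defocus (uniform disc), $d=2$ | $3/2$ | $5/2$ |

REMARK 1. Constants $c$ may change from line to line. They may depend on the kernel, class and loss, but not on $\epsilon$ or on the frequency scale $N$. Constants $c_d$ depend only on $d$. We write $|E|$ for Lebesgue measure and $\|t\|$ for the distance from $t\in\mathbb R$ to $\mathbb Z$. Throughout, $\phi$ is a fixed smooth radial function with $1_{B_1}\le\phi\le1_{B_2}$.

## 2. Preliminaries.

2.1. *Minimax risk.* In a sequence model of the form (2), the hyperrectangle $\Theta=\{|\theta_k|\le\tau_k\}$ satisfies

$$R(\Theta,\epsilon)\asymp\sum_k\min\{\tau_k^2,\epsilon^2|r_k|^{-2}\}, \tag{6}$$

with absolute constants [Donoho, Liu and MacGibbon (1990); JR, Section 2.3].

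Suppose that no $r_k$ vanishes, and let $S(N)=\sum_{|k|\le N}|r_k|^{-2}$. For $N\ge1$,

$$c\min\{N^{-2\sigma},\epsilon^2S(N)\}\le R(\Theta_\Gamma^\sigma,\epsilon)\le N^{-2\sigma}+\epsilon^2S(N).$$

The upper bound is attained by truncation at frequency $N$. The lower bound follows from (6) with $\tau_k$ proportional to $|r_k|^{-1}1\{|k|\le N\}$. Balancing the two terms gives

$$2\alpha(\kappa,\Theta_\Gamma^\sigma)+d=\limsup_{N\to\infty}\frac{\log S(N)}{\log N}. \tag{7}$$

2.2. *Random lattices.* For $d\ge2$, the lattices of covolume one carry a unique $SL_d(\mathbb R)$-invariant probability measure, and "almost every $\Gamma$" refers to it. The formula of Siegel (1945) states that $E\sum_{k\in\Gamma\setminus\{0\}}h(k)=\int h$ for Borel $h\ge0$.

The number of primitive lattice points in a bounded Borel set $A$ has mean $|A|/\zeta(d)$ and variance at most $c_d|A|$. See Rogers (1955) for $d\ge3$, and Athreya and Margulis [(2009), Section 4] for a treatment that includes $d=2$. By Chebyshev's inequality,

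$$P\{\#(\Gamma\cap A)\le|A|/4\}\le c_d/|A|. \tag{8}$$

2.3. *A lemma on products of entire functions.* The next lemma bounds one factor of a product at one point, multiplied by the other factor at a different point. The important feature is that the bound is *linear* in the size $B$ of the product.

LEMMA 1. *Let $F,G$ be entire functions with $F(0)\ne0$, and let $\tau,\rho,L>0$. Suppose that*

$$|F(z)|\le e^{\tau|z|},\qquad|F(z)G(z)|\le Be^{\tau|z|},\qquad z\in\mathbb C.$$

*If $|w|\le\rho$ and $|F(w)|\ge e^{-L}$, then*

$$|F(w)G(0)|\le B\Big\{300\Big(1+\frac L{\tau\rho}\Big)\Big\}^{\tau\rho}. \tag{9}$$

PROOF. We may assume that $G(0)\ne0$. Put $T=2\rho+L/\tau$, and let $z_j$ be the zeros of $F$ in $|z|<T$, repeated according to multiplicity. Write

$$F=F_0\prod_jb_j,\qquad b_j(z)=\frac{T(z-z_j)}{T^2-\bar z_jz}.$$

By the maximum principle, $V=\tau T-\log|F_0|$ is a nonnegative harmonic function in $|z|<T$. Since $|F_0(w)|\ge|F(w)|$, we have $V(w)\le\tau T+L=2\tau(T-\rho)$. Harnack's inequality gives

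$$\log\Big|\frac{F_0(w)}{F_0(0)}\Big|=V(0)-V(w)\le\frac{2\rho}{T-\rho}V(w)\le4\tau\rho. \tag{10}$$

Next consider the zeros. If $t=|z_j|$, then $|b_j(0)|=t/T$ and $|b_j(w)|\le T(\rho+t)/(T^2+\rho t)$. Hence

$$\log\Big|\frac{b_j(w)}{b_j(0)}\Big|\le g(t):=\log\frac{T^2(\rho+t)}{t(T^2+\rho t)}.$$

We have $g(T)=0$ and

$$s(t):=-tg'(t)=\frac\rho{\rho+t}+\frac{\rho t}{T^2+\rho t}.$$

The function $s$ is positive and $s(0)=1$. It is nonincreasing on $[0,T]$, because $T(\rho+t)\le T^2+\rho t$ there. So there is a random variable $U\in(0,T]$ with $P(U\ge t)=s(t)$ for $0<t\le T$. It satisfies

$$g(t)=\int_t^T\frac{s(u)}u\,du=E\log^+(U/t),\qquad EU=\int_0^Ts\le\rho\log(1+T/\rho)+\rho/2.$$

The $z_j$ are among the zeros of $FG$. Jensen's formula for $FG$ therefore gives, for every $u>0$,

$$\sum_j\log^+(u/|z_j|)\le\log B+\tau u-\log|F(0)G(0)|.$$

Set $u=U$ and take expectations:

$$\sum_jg(|z_j|)\le\log\frac B{|F(0)G(0)|}+\tau\rho\Big\{\log\Big(3+\frac L{\tau\rho}\Big)+\frac12\Big\}. \tag{11}$$

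The sum of the right sides of (10) and (11) bounds $\log|F(w)/F(0)|$. The terms $\log|F(0)|$ cancel, and (9) follows because $3e^{9/2}<300$. $\square$

## 3. Compactly supported signals.

3.1. *Statements and outline.* Let $\Theta$ be any set of real functions supported in $B_b$ with $\|f\|_2\le1$. Fix any action space and any loss function with values in $[0,1]$.

For a bounded filter $g$ with $g(-\xi)=\overline{g(\xi)}$, let $K_gf$ be the function with Fourier transform $g\hat f$. Write $\mathcal R(g,\epsilon)$ for the minimax risk over $\Theta$, allowing randomized procedures, when $K_gf+\epsilon W$ is observed. Model (1) is the case $g=\hat\kappa$.

THEOREM 1. *There is a constant $c_d\ge1$ with the following property. Given $\rho,L>0$, put*

$$u=13(a+b)\rho,\qquad\Lambda=c_d\{300(1+L/u)\}^u. \tag{12}$$

*Then for every kernel $\kappa$, class $\Theta$, loss and $\epsilon>0$,*

$$\mathcal R(M_\rho,\epsilon)\le\mathcal R(\hat\kappa,\epsilon)\le\mathcal R(M_\rho,\Lambda\epsilon)+e^{-L}/\epsilon. \tag{13}$$

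*Each inequality is realized by a linear map of the data followed by the addition of independent Gaussian noise. These transformations do not depend on $\Theta$ or on the loss.*

Take $L=(A+1)\log(1/\epsilon)$, so that the remainder is an arbitrary power $\epsilon^A$. Then

$$\Lambda=\begin{cases}O(1),&\text{if }\rho=1/\log\log(1/\epsilon),\\ (\log1/\epsilon)^{O(1)},&\text{if }\rho\text{ is fixed},\\ \epsilon^{-o(1)},&\text{if }\rho=o(\log1/\epsilon).\end{cases}$$

Because the transformations are universal, adaptive estimators, tests and confidence sets for the envelope problem all carry over to (1).

The form of (12) cannot be improved, apart from the constants.

PROPOSITION 1. *There are a probability density $\kappa$ on $[-\frac12,\frac12]$, with $\frac23\le\kappa\le\frac43$ there, and functions $f_n$ on the same interval with $|f_n|\le1$, such that for all integers $1\le\rho\le n$,*

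$$\|\kappa\star f_n\|_2\le256^{-n},\qquad\|M_\rho\hat f_n\|_2\ge\tfrac16(n/\rho)^{2\rho}\,256^{-n}. \tag{14}$$

The proof is in the Appendix. Consider testing $0$ against $f_n$ at noise level $\epsilon=256^{-n}$, and take $L=2\log(1/\epsilon)\asymp n$. By (14), inequality (13) can hold only if $\Lambda\ge c(n/\rho)^{2\rho}$.

To state the formula for the DIP, define

$$I_\lambda(N)=\int_{|\xi|\le N}\frac{d\xi}{M_{\lambda\log N}(\xi)^2},\qquad\beta_\lambda=\limsup_{N\to\infty}\frac{\log I_\lambda(N)}{\log N},\qquad\beta=\lim_{\lambda\downarrow0}\beta_\lambda. \tag{15}$$

The last limit exists in $[d,\infty]$, since $\beta_\lambda$ is nonincreasing in $\lambda$.

THEOREM 2. *For every compactly supported $\kappa$ and every $\sigma>0$,*

$$\sup_{b>0}\alpha(\kappa,\Theta_b^\sigma)=\frac{\beta-d}2.$$

For example, on the line, every compactly supported density of bounded variation with at least one jump has DIP $1$, whatever its zeros. This and the entries of the table are checked in the Appendix.

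The proofs have three steps. We first apply Lemma 1 along complex lines to obtain an inequality between quadratic forms. Ridge regression with a support constraint turns that inequality into Theorem 1. Finally, we show that a dip of $|\hat\kappa|$ of logarithmic width can hide a compactly supported wave packet, which gives the lower bound in Theorem 2.

3.2. *The envelope inequality.*

PROPOSITION 2. *Let $\kappa$ be a signed measure on $B_a$ of total variation at most one. With $\Lambda$ as in (12), every $f\in L_2(B_b)$ satisfies*

$$\|M_\rho\hat f\|_2^2\le\Lambda^2\|\kappa\star f\|_2^2+e^{-2L}\|f\|_2^2. \tag{16}$$

PROOF. Put $D=a+b$, $\tau=13D$ and $H=\hat\kappa\hat f$, and define

$$H^*(\xi)=\sup_{\zeta\in\mathbb C^d}|H(\xi+\zeta)|e^{-\tau|\zeta|}.$$

Since $\phi(\cdot/D)=1$ on the support of $\kappa\star f$,

$$H(\xi+\zeta)=\int H(\xi-t)\,D^d\hat\phi(D(t+\zeta))\,dt.$$

The Paley–Wiener estimate gives $|\hat\phi(z)|\le c_d(1+|\operatorname{Re}z|)^{-d-1}e^{4\pi|z|}$. As $13>4\pi$, it follows that

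$$|\hat\phi(D(t+\zeta))|\le c_d(1+D|t|)^{-d-1}(1+D|\zeta|)^{d+1}e^{4\pi D|\zeta|}\le c_d(1+D|t|)^{-d-1}e^{\tau|\zeta|}.$$

Young's inequality now shows that $\|H^*\|_2\le c_d\|H\|_2$.

We may assume $\kappa\ne0$, so that $\hat\kappa(\xi)\ne0$ for almost every $\xi$. Take such a $\xi$ with $M_\rho(\xi)\ge e^{-L}$. Choose a real unit vector $v$ and $w\in[0,\rho]$ with $|\hat\kappa(\xi+wv)|=M_\rho(\xi)$. Lemma 1 applies to $F(z)=\hat\kappa(\xi+zv)$ and $G(z)=\hat f(\xi+zv)$, with $B=H^*(\xi)$. It gives

$$M_\rho(\xi)|\hat f(\xi)|\le\{300(1+L/u)\}^uH^*(\xi).$$

Square and integrate. The set where $M_\rho<e^{-L}$ contributes at most $e^{-2L}\|f\|_2^2$. $\square$

3.3. *Proof of Theorem 1.* If $\|A\|\le\Lambda$ and $W'$ is an independent white noise, then $AW+(\Lambda^2-AA^*)^{1/2}W'$ has the law of $\Lambda W$. So an observation $h+\epsilon W$ can be converted into one with the law of $Ah+\Lambda\epsilon W$.

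For the first inequality in (13), apply this with $A=K_g$, where $g=\hat\kappa/M_\rho$. Here $M_\rho>0$ by analyticity, and $\|A\|\le1$.

For the second, let $K$ and $M$ be the restrictions of $K_{\hat\kappa}$ and $K_{M_\rho}$ to $L_2(B_b)$. Put $t=e^{-2L}/\Lambda^2$ and $Q=K^*K+t$, an operator on $L_2(B_b)$. Inequality (16) says that $\|MQ^{-1/2}\|\le\Lambda$. Also $\|Q^{-1/2}K^*\|\le1$ and $\|Q^{-1/2}\|\le t^{-1/2}$. Hence $A=MQ^{-1}K^*$ satisfies

$$\|A\|\le\Lambda,\qquad\|M-AK\|=t\|MQ^{-1}\|\le\Lambda t^{1/2}=e^{-L}.$$

From (1) we can therefore produce $AKf+\Lambda\epsilon W$. For $f\in\Theta$, its law is within total variation distance $e^{-L}/\epsilon$ of the law of $Mf+\Lambda\epsilon W$. Applying any procedure for the envelope problem to these transformed data proves (13). $\square$

3.4. *Proof of Theorem 2.*

*Upper bound.* Assume $\beta<\infty$, and fix $b$ and $\lambda$. Take

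$$N=\epsilon^{-1/(\sigma+\beta/2)},\qquad\rho=\lambda\log N,\qquad L=3\log(1/\epsilon).$$

Then $\Lambda\le c\epsilon^{-\omega(\lambda)}$, where $\omega(\lambda)\to0$ as $\lambda\to0$.

In the envelope problem, divide the Fourier transform of the data by $M_\rho$ on $B_N$, and discard the other frequencies. Transform back, restrict to $B_b$, and project onto the unit ball of $L_2$. Before projection, the integrated squared bias is at most $N^{-2\sigma}$, and the variance at each point of $B_b$ is $\Lambda^2\epsilon^2I_\lambda(N)$. Projection does not increase the loss, and bounds it by 4. So Theorem 1 gives

$$R(\Theta_b^\sigma,\epsilon)\le N^{-2\sigma}+|B_b|\Lambda^2\epsilon^2N^{\beta+o(1)}+4\epsilon^2\le\epsilon^{-2\omega(\lambda)-o(1)}N^{-2\sigma}.$$

Letting $\lambda\to0$, we obtain $2\alpha(\kappa,\Theta_b^\sigma)+d\le\beta$.

*Lower bound.* Fix $\lambda>0$ and $0<\beta'<\beta_\lambda$. Let $N\to\infty$ along a sequence with $I_\lambda(N)\ge N^{\beta'}$, and put $\rho=\lambda\log N$. We claim that there are $\mu\in[N^{-\beta'/2},1]$ and $\rho$-separated points $\xi_1,\dots,\xi_n\in B_N$ with

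$$M_\rho(\xi_j)\le\mu,\qquad n\ge\mu^2N^{\beta'-o(1)}.$$

If $M_\rho\le N^{-\beta'/2}$ somewhere in $B_N$, one point suffices. Otherwise, split the range of $M_\rho$ into $O(\log N)$ dyadic intervals. This yields $\mu$ with $|B_N\cap\{M_\rho\le\mu\}|\ge c\mu^2N^{\beta'}/\log N$, and a maximal $\rho$-separated subset of this set proves the claim. In either case $n\le cN^d$.

Choose $b$ with $\pi\lambda b/4>(d+\beta')/2$. Set $g(x)=e^{-\pi\rho|x|^2/b}$ and $w(x)=g(x)\phi(2x/b)$, so that $w$ is supported in $B_b$. Write $w=w_0+w_1$, where $\hat w_0=\hat g\,1\{|\xi|<\rho/2\}$. The Gaussian tails of $g$ on $|x|\ge b/2$, and of $\hat g$ on $|\xi|\ge\rho/2$, give

$$\|w_0\|_2=N^{o(1)},\qquad\|w_1\|_{H^\sigma}\le N^{-\pi\lambda b/4+o(1)}.$$

Split $f=\sum_jc_je_{\xi_j}w=f_0+f_1$ accordingly. The summands of $f_0$ have disjoint spectra, contained in $B_{2N}\cap\{|\hat\kappa|\le\mu\}$. By the Cauchy–Schwarz inequality and the choice of $b$,

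$$\|f_1\|_2=o(\mu\|f_0\|_2),\qquad\|f_1\|_{H^\sigma}=o(N^\sigma\|f_0\|_2),$$

uniformly in $(c_j)$. Thus, on a complex space of dimension $n$,

$$\mu^{-2}\|\kappa\star f\|_2^2+N^{-2\sigma}\|f\|_{H^\sigma}^2\le c\|f\|_2^2. \tag{17}$$

Both sides are invariant under complex conjugation. Apply the min–max principle on the span of the real and imaginary parts of these functions. It shows that (17) also holds on a space $V$ of real functions, supported in $B_b$, of dimension $n$.

Choose an orthonormal basis of $V$ that diagonalizes $\|\kappa\star f\|_2^2$. On $V$, model (1) becomes a sequence model with $|r_k|\le c\mu$, and $\Theta_b^\sigma$ contains a cube of half-side $cN^{-\sigma}n^{-1/2}$. At $\epsilon=N^{-\sigma-\beta'/2}$, formula (6) gives

$$R(\Theta_b^\sigma,\epsilon)\ge c\min\{N^{-2\sigma},n\epsilon^2/\mu^2\}\ge N^{-2\sigma-o(1)}.$$

Hence $2\alpha(\kappa,\Theta_b^\sigma)+d\ge\beta'$. Now let $\beta'\uparrow\beta_\lambda$ and $\lambda\downarrow0$. $\square$

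## 4. Periodic signals.

4.1. *Statements and outline.* A periodic signal can place all its energy at one frequency. What matters now is how deep a dip of $|\hat\kappa|$ the lattice can reach. Define

$$A_t=\{\xi:|\hat\kappa(\xi)|\le(2+|\xi|)^{-t}\},\qquad t_*=\sup\{t\ge0:|A_t|=\infty\}.$$

If $t_*=\infty$, put $\beta_{\rm per}=\infty$. Otherwise put

$$h(\xi)=\min\{|\hat\kappa(\xi)|^{-2},(2+|\xi|)^{2t_*}\},\qquad\beta_{\rm per}=\limsup_{N\to\infty}\frac{\log\int_{B_N}h}{\log N}. \tag{18}$$

THEOREM 3. *Let $d\ge2$. For every compactly supported $\kappa$, almost every lattice $\Gamma$ and all $\sigma>0$,*

$$\alpha(\kappa,\Theta_\Gamma^\sigma)=\frac{\beta_{\rm per}-d}2.$$

For the kernels (4), we can fix $\Gamma=\mathbb Z^d$, allow $d=1$, and treat many more classes. We assume that for every $\eta>0$ there is $c_\eta>0$ with

$$\Pi(k):=\prod_{i=1}^m\|k\cdot v_i\|\ge c_\eta|k|^{-d-\eta},\qquad k\in\mathbb Z^d\setminus\{0\}. \tag{19}$$

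This holds for almost all $(v_1,\dots,v_m)$. Indeed, for $v_i$ independent and uniform on the unit cube, $P\{\Pi(k)\le\delta\}\le c\delta\log^{m-1}(e/\delta)$ when $\delta\le1$, and the Borel–Cantelli lemma applies.

If $d=1$ or $m=1$, condition (19) also holds whenever the entries of the $v_i$ are algebraic and, together with 1, linearly independent over $\mathbb Q$ [Schmidt (1980), Chapter VI, Section 1]. These two cases include both kernels in the question of JR.

For dyadic $N$, let $\psi_2(k)=\phi(k)$ and $\psi_N(k)=\phi(2k/N)-\phi(4k/N)$ for $N\ge4$. Then $f=\sum_Nf_N$, where $f_N=\sum_k\psi_N(k)\theta_ke_k$ has spectrum in $B_N$. The Besov ball and the hyperrectangle are

$$\mathcal B_p^\sigma=\{f:\|f_N\|_p\le N^{-\sigma}\text{ for all }N\},\qquad\mathcal H^\sigma=\{\theta:|\theta_k|\le(1+|k|)^{-\sigma-d/2}\}.$$

Introduce the exponents

$$s_0=\frac\sigma{\sigma+m+d},\qquad s_1=\frac{\sigma-d/p+d/q}{\sigma-d/p+m+d/2}. \tag{20}$$

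THEOREM 4. *Assume (4) and (19). Let $1\le p,q\le\infty$ and $\sigma>d(1/p-1/q)_+$. Suppose that the denominator of $s_1$ is positive, as it always is when $d\le2$ or $p\ge2$. Then*

$$\inf_{\tilde f}\sup_{f\in\mathcal B_p^\sigma}E\|\tilde f-f\|_q^2=\epsilon^{2\min(s_0,s_1)+o(1)}.$$

*Also, for every $\sigma>0$ and with $\tau=\sigma+d/2$,*

$$R(\Theta^\sigma_{\mathbb Z^d},\epsilon)=\epsilon^{2s_0+o(1)},\qquad R(\mathcal H^\sigma,\epsilon)=\epsilon^{2\min\{\tau/(\tau+m+d),\ \sigma/(\tau+m)\}+o(1)}.$$

The dense exponent $s_0$ corresponds to DIP $m+d/2$. The sparse exponent $s_1$ is that of the nonoscillating filter $|k|^{-m}$, so small divisors have no effect on it.

For one boxcar, the wavelet bounds cited in Section 1.1 use DIP $\frac32$ in both regimes. Consider $\mathcal B_1^1$, which contains a ball of functions of bounded variation. Up to factors $\epsilon^{o(1)}$, those bounds give squared $L_2$ error $\epsilon^{1/2}$, whereas the minimax risk is $\epsilon^{2/3}$.

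The proof of Theorem 4 uses variance, mixed and bias zones, as in JR. In the mixed zone we suppress the worst frequencies and then threshold in space. A sparse signal cannot concentrate on the few frequencies suppressed, so little bias results.

4.2. *Proof of Theorem 3.* The zero set of $\hat\kappa$ is null and does not contain the origin. So almost surely no $r_k$ vanishes. By (7), we must show that $\beta_\Gamma:=\limsup\log S(N)/\log N$ equals $\beta_{\rm per}$ almost surely.

*Upper bound.* Let $t>t_*$. By Siegel's formula, $\Gamma\cap A_t$ is almost surely finite. Outside $A_t$ we have $|\hat\kappa(\xi)|^{-2}\le(2+|\xi|)^{2(t-t_*)}h(\xi)$. By Siegel's formula, Markov's inequality and the Borel–Cantelli lemma, almost surely

$$\sum_{0<|k|\le2^j}h(k)\le j^2\int_{B_{2^j}}h\qquad\text{for all large }j.$$

Therefore $\beta_\Gamma\le\beta_{\rm per}+2(t-t_*)$, and we let $t\downarrow t_*$.

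*Lower bound.* If $t<t_*$, then $A_t$ has bounded subsets of arbitrarily large measure. By (8), it almost surely contains infinitely many lattice points. Thus $\beta_\Gamma\ge2t_*$.

It remains to show that $\beta_\Gamma\ge\beta'$ whenever $2t_*<\beta'<\beta_{\rm per}$. Take a sequence of $N$ with $\int_{B_N}h\ge N^{\beta'}$. Since $1\le h\le(2+N)^{2t_*}$ on $B_N$, there is a dyadic level $v$ in this range such that $A=B_N\cap\{h\ge v\}$ satisfies $v|A|\ge cN^{\beta'}/\log N$. In particular $|A|\to\infty$. By (8), the event $S(N)\ge v|A|/4$ has probability tending to one. It therefore occurs infinitely often almost surely. $\square$

4.3. *Frequency partitions determined by the segments.* From now on assume (4) and (19). Write $X\lessapprox X'$ if $X\le c_\eta N^\eta X'$ for every $\eta>0$ and all $N\ge2$. From (4), for $0<|k|\le N$,

$$cN^{-m}\Pi(k)\le|r_k|\le\Pi(k)\Big/\prod_i|k\cdot v_i|. \tag{21}$$

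Fix a unit vector $v_0$ orthogonal to none of the $v_i$. Then $|r_k|\le c|k|^{-m}$ on a symmetric open cone $\mathcal C$ containing $v_0$.

LEMMA 2. (a) *Uniformly in $\delta>0$, we have $\#\{0<|k|\le N:\Pi(k)\le\delta\}\lessapprox N^d\delta$.*

(b) *$S(N)\lessapprox N^{2(m+d)}$.*

(c) *$\min_{0<|k|\le N}|r_k|\le N^{-m-d+o(1)}$ as $N\to\infty$.*

PROOF. (a) For nonnegative integers $l_1,\dots,l_m$ with sum $|l|$, let

$$Z_l=\{|k|\le N:\|k\cdot v_i\|\le2^{-l_i}\text{ for all }i\}.$$

Suppose that $Z_l$ has $n\ge1$ elements besides $0$. Two of its $n+1$ elements have values of $k\cdot v_1$ within $2^{1-l_1}/n$ modulo one. Their difference $k'$ satisfies $0<|k'|\le2N$ and $\Pi(k')\le2^{m-|l|}/n$. By (19), $n\lessapprox N^d2^{-|l|}$.

For $\ell\ge m$, every $k$ with $|k|\le N$ and $\Pi(k)\le2^{-\ell}$ lies in some $Z_l$ with $|l|=\ell-m$. There are at most $(\ell+1)^m$ such $l$. By (19), only $\ell\le c\log N$ need be considered. The case $\delta\ge2^{-m}$ is trivial, so (a) follows.

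(b) Sum (a) over the dyadic values of $\Pi(k)$ permitted by (19), and use (21).

(c) Fix a small $\eta>0$ and put $P=N^{1-\eta}$. The vectors

$$\big(k/P,\ P^{d/m}(k\cdot v_1-j_1),\dots,P^{d/m}(k\cdot v_m-j_m)\big),\qquad k\in\mathbb Z^d,\ j\in\mathbb Z^m,$$

form a lattice of covolume one. A nonzero vector of length $t\le1$ has $0<|k|\le P$ and $\Pi(k)\le t^mP^{-d}$. So (19) forces $t\ge P^{-o(1)}$. By Minkowski's second theorem, all successive minima, and hence the covering radius, are at most $P^{o(1)}$.

Take a lattice point nearest to $(Nv_0/(2P),0)$. It has $k=Nv_0/2+o(N)$ and $\Pi(k)\le P^{-d+o(1)}$. Then (21) gives $|r_k|\le N^{-m-d+d\eta+o(1)}$, and $\eta$ is arbitrary. $\square$

LEMMA 3. *For $1\le n\le N^d$ there is an even function $\chi:\mathbb Z^d\to[0,1]$ that is nonzero at $\lessapprox n$ points of $B_{2N}$ and satisfies*

$$\sum_{|k|\le N}(1-\chi(k))^2r_k^{-2}\le\sum_{|k|\le N,\ \chi(k)<1}r_k^{-2}\lessapprox N^{2(m+d)}/n. \tag{22}$$

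*Moreover, for $g=\sum_{|k|\le N}g_ke_k$ and $1\le p\le\infty$,*

$$\Big\|\sum_k\chi(k)g_ke_k\Big\|_\infty\lessapprox n^{1/p}\|g\|_p. \tag{23}$$

PROOF. Choose $\ell\ge0$ with $2^\ell\le N^d/n<2^{\ell+1}$. On $\mathbb R/\mathbb Z$, let $w_0=1$ and

$$w_l(t)=2(1-2^l\|t\|)_+-(1-2^{l+1}\|t\|)_+,\qquad l\ge1.$$

The Fourier coefficients of $w_l$ have absolute sum at most 3. Put $u_l=w_l-w_{l+1}$ for $l<\ell$, and $u_\ell=w_\ell$. These functions form a nonnegative partition of unity. Where $u_l\ne0$ we have $\|t\|\le2^{-l}$, and also $\|t\|>2^{-l-2}$ if $l<\ell$. Define

$$\chi(k)=\sum_{\substack{0\le l_1,\dots,l_m\le\ell\\ |l|\ge\ell}}\ \prod_{i=1}^mu_{l_i}(k\cdot v_i).$$

If $\chi(k)>0$, then $\Pi(k)\le2^{-\ell}$. If $\chi(k)<1$, then $\Pi(k)>2^{-\ell-2m}$. The bound on the support now follows from Lemma 2(a). So does (22), after dyadic summation and use of (21).

The function on the left of (23) is $D\star g$, where $D=\sum_k\phi(k/N)\chi(k)e_k$. The support bound gives $\|D\|_\infty\lessapprox n$. Expanding each $u_l$ in its Fourier series expresses $D$ as a combination of translates of $\sum_k\phi(k/N)e_k$, with coefficients of absolute sum at most $\{6(\ell+1)\}^m$. Each translate has bounded $L_1$ norm by Poisson summation, so $\|D\|_1\lessapprox1$. Hence $\|D\|_{p'}\lessapprox n^{1/p}$, where $1/p+1/p'=1$, and Hölder's inequality gives (23). $\square$

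4.4. *Proof of Theorem 4.* We begin with the upper bound over $\mathcal B_p^\sigma$. Consider the linear estimate

$$\bar f_N=\sum_k\psi_N(k)(1-\chi(k))\,r_k^{-1}y_ke_k,\qquad\Delta=\|\bar f_N-f_N\|_\infty.$$

Its bias is controlled by (23), and its pointwise variance by (22). By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $N$ is comparable to its maximum over a grid of $cN^d$ points. So for each fixed $j\ge1$,

$$(E\Delta^j)^{1/j}\lessapprox n^{1/p}N^{-\sigma}+\epsilon N^{m+d}n^{-1/2}. \tag{24}$$

If instead we take $\chi\equiv0$, Lemma 2(b) gives $(E\Delta^j)^{1/j}\lessapprox\epsilon N^{m+d}$. The zones are separated by

$$N_0=\epsilon^{-1/(\sigma+m+d)}<N_1=\epsilon^{-1/(\sigma-d/p+m+d/2)}.$$

*The variance zone.* For $N\le N_0$, use $\bar f_N$ with $\chi\equiv0$. The root mean square error in supremum norm is at most $\epsilon^{s_0-o(1)}$.

If $q\le p$, estimate all other blocks by zero, at total cost at most $cN_0^{-\sigma}=c\epsilon^{s_0}$. Since $s_1\ge s_0$ in this case, the upper bound is proved. Assume from now on that $q>p$.

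*The mixed zone.* For $N_0<N\le N_1$, write $N=N_0^{1-t}N_1^t$ and choose $n=N_1^{dt}\in[1,N^d]$. The logarithms of the two terms in (24) are affine in $t$ and agree at $t=0$ and $t=1$. The two terms are therefore equal.

Fix $\eta>0$ and set $B=\epsilon^{-\eta}n^{1/p}N^{-\sigma}$. Define

$$\tilde f_N(x)=\operatorname{sign}(\bar f_N(x))\,(|\bar f_N(x)|-B)_+.$$

If $|\bar f_N(x)-f_N(x)|\le B$, the error at $x$ is at most $\min\{|f_N(x)|,2B\}$. Since soft thresholding is 1-Lipschitz, in general

$$|\tilde f_N-f_N|\le\min\{|f_N|,2B\}+(\Delta-B)_+.$$

Taking $j$ large in (24) shows that $E(\Delta-B)_+^2$ is smaller than any fixed power of $\epsilon$. The first term has $L_q$ norm at most

$$(2B)^{1-p/q}N^{-\sigma p/q}\le2\epsilon^{-\eta}n^{1/p-1/q}N^{-\sigma}=2\epsilon^{(1-t)s_0+ts_1-\eta}.$$

*The bias zone.* For $N>N_1$, estimate $f_N$ by zero. Nikolskii's inequality gives $\|f_N\|_q\le cN^{d/p-d/q-\sigma}$, and these bounds sum to at most $c\epsilon^{s_1}$.

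The first two zones contain $O(\log1/\epsilon)$ blocks. Summing the errors and letting $\eta\to0$ proves the upper bound.

*Lower bound.* If $f\in\mathcal B_p^\sigma$ and $\|\kappa\star f\|_2\le c\epsilon$, then testing $f$ against $0$ bounds the risk below by a constant times $\|f\|_q^2$. We use two such functions.

First, take $f=cN^{-\sigma}\cos(2\pi k\cdot x)$, with $k$ from Lemma 2(c) and $N=N_0^{1+\eta}$. Then $\|\kappa\star f\|_2\le N^{-\sigma-m-d+o(1)}\le\epsilon$ for small $\epsilon$. Letting $\eta\to0$ gives the exponent $s_0$.

Second, let $\psi\ge0$ be a nonzero, smooth, even function with compact support in $\mathcal C\setminus\{0\}$. Put $N=N_1$ and $g=N^{-d}\sum_k\psi(k/N)e_k$. Poisson summation gives $\|g\|_t\asymp N^{-d/t}$ for $1\le t\le\infty$, and $g$ meets a bounded number of dyadic blocks. Hence $f=cN^{d/p-\sigma}g$ lies in $\mathcal B_p^\sigma$, and

$$\|\kappa\star f\|_2\le cN^{d/p-\sigma-m-d/2}=c\epsilon,\qquad\|f\|_q\asymp\epsilon^{s_1}.$$

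*Ellipsoids and hyperrectangles.* Lemma 2(b) and (c) give $S(N)=N^{2(m+d)+o(1)}$. The ellipsoid rate then follows from the bounds in Section 2.1.

For $\mathcal H^\sigma$ we use (6). Put $N_0'=\epsilon^{-1/(\tau+m+d)}$ and $N_1'=\epsilon^{-1/(\tau+m)}$. The contribution of the shell $N/2<|k|\le N$ is

$$\lessapprox\begin{cases}\epsilon^2N^{2(m+d)},&N\le N_0',\\ \epsilon N^{m+d-\tau},&N_0'<N\le N_1',\\ N^{-2\sigma},&N>N_1'.\end{cases}$$

For the middle line, apply Lemma 3 with $n=\epsilon N^{\tau+m+d}$. Use the first entry of the minimum in (6) where $\chi=1$, and the second entry elsewhere.

The displayed bounds are largest at $N_0'$ or at $N_1'$, where they equal $(N_0')^{-2\tau}$ and $(N_1')^{-2\sigma}$. The first value is attained, up to $\epsilon^{o(1)}$, by the single frequency of Lemma 2(c). The second is attained, up to a constant, by the frequencies $k\in\mathcal C$ with $|k|\asymp N_1'$. $\square$

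## 5. Discussion.

5.1. *Relation to earlier work.* For a polynomial $P$ and functions $f$ with fixed compact support, Hörmander (1955) showed that $\|P\hat f\|_2$ controls $\|\tilde P\hat f\|_2$, where $\tilde P$ is comparable to the local maximum of $|P|$. Proposition 2 is an analogue for arbitrary compactly supported measures, and Proposition 1 shows that it must carry a loss.

Windows of logarithmic width appear in the criterion of Ehrenpreis (1960) for the solvability of convolution equations. Theorem 2 attaches an exact statistical exponent to such windows. When $M_1\asymp(1+|\xi|)^{-\alpha}$, one can also approach (16) through the Logvinenko–Sereda theorem; see Kovrijkine (2001). Lemma 1, whose ingredients are classical, needs no regularity of the envelope.

The randomization in Section 3.3 is the usual one for linear Gaussian experiments [Hansen and Torgersen (1974)]. The gap argument in Lemma 2(a) is standard in Diophantine approximation. The idea of regularizing in frequency before thresholding in space is due to Neelamani, Choi and Baraniuk (2004).

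5.2. *Why the two models differ.* Up to polynomially small errors, a signal supported in $B_b$ can confine its spectrum to a ball of radius of order $b^{-1}\log(1/\epsilon)$. Dips of $|\hat\kappa|$ of that width can hide a signal, as in the proof of Theorem 2. By Theorem 1, much narrower dips cannot, however deep they are. A periodic signal needs only one lattice point in a dip. For this reason Theorem 2 involves the width of the dips, and Theorem 3 their volume.

5.3. *Extensions and limits.* 1. The kernel need not be positive in Theorem 1, since Proposition 2 covers signed measures.

2. Compact support of the kernel can be relaxed. Suppose that $t^{-1}\log\kappa\{|x|>t\}\to-\infty$, as for a Gaussian convolved with any compactly supported blur. Truncation at a suitable radius $a=o(L)$ changes $\hat\kappa$ and $M_\rho$ by at most $e^{-3L}$. Apply Proposition 2 to the truncated measure, with $2L$ in place of $L$. For fixed $\rho$ and large $L$, this gives (16), and hence (13), with $\Lambda=e^{o(L)}$.

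3. Theorems 2–4 determine exponents and not logarithmic factors. Theorem 2 gives the worst case over the support radius. The estimator in Theorem 4 uses knowledge of $\sigma$ and $p$, and we have not studied adaptation there.

## APPENDIX

PROOF OF PROPOSITION 1. Write $\operatorname{sinc}z=\sin(\pi z)/(\pi z)$ and

$$F_n(z)=\operatorname{sinc}z\prod_{l=1}^n\frac{l+z}{l-z},\qquad\text{so that}\qquad F_n(z)F_n(-z)=\operatorname{sinc}^2z.$$

Partial fractions give $F_n(z)=\sum_{j=0}^np_{nj}\operatorname{sinc}(z-j)$, with $p_{nj}=\binom nj\binom{n+j}j$. Thus $F_n=\hat P_n$, where $P_n=1_{[-1/2,1/2]}\sum_jp_{nj}e_j$ and $|P_n|\le8^n$.

For positive integers $m_1<m_2<\cdots$, let $\kappa_0=1_{[-1/2,1/2]}$ and, for $n\ge1$,

$$\kappa_n=32^{-n}\operatorname{Re}(e_{m_n}P_n),\qquad f_n(x)=8^{-n}\operatorname{Re}\{e_{m_n}(x)P_n(-x)\}.$$

Put $\kappa=\sum_{j\ge0}\kappa_j$. Each $\kappa_n$ with $n\ge1$ has integral zero, and $\sum_{n\ge1}|\kappa_n|\le\frac13$. So $\kappa$ is a density with the stated bounds. Moreover,

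$$\hat\kappa_n(\xi)=\tfrac12\,32^{-n}\{F_n(\xi-m_n)+F_n(-\xi-m_n)\},\qquad\hat f_n(\xi)=\tfrac12\,8^{-n}\{F_n(m_n-\xi)+F_n(m_n+\xi)\}.$$

The product $\hat\kappa\hat f_n$ contains the two terms $\frac14256^{-n}\operatorname{sinc}^2(\xi\mp m_n)$, whose $L_2$ norms sum to at most $\frac12256^{-n}$. Every other term is a product of two translates, with different centers, of functions that are $O(1/(1+|\xi|))$. Its norm tends to zero as the centers separate.

We may therefore choose $m_1,m_2,\dots$ successively so that the other terms arising from $\hat\kappa_j\hat f_n$ have total norm at most $2^{-j-2}256^{-n}$. Each step imposes only finitely many conditions. Summing over $j\ge0$ gives the first inequality in (14).

The function $\xi\mapsto\hat\kappa(\xi+\rho)\hat f_n(\xi)$ is the transform of a function supported in $[-1,1]$. Its supremum is therefore at most $\sqrt2$ times its $L_2$ norm. All the terms above are nonnegative at integers, so

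$$\|M_\rho\hat f_n\|_2\ge2^{-1/2}\hat\kappa(m_n+\rho)\hat f_n(m_n)\ge\frac{256^{-n}p_{n\rho}}{4\sqrt2}.$$

Since $p_{n\rho}\ge(n/\rho)^{2\rho}$, the second inequality follows. $\square$

THE EXAMPLES. Suppose that $M_1\ge c(1+|\xi|)^{-\alpha}$ everywhere, and that $|\hat\kappa|\le c|\xi|^{-\alpha}$ on some open cone. Then (15) gives $\beta=2\alpha+d$, so the DIP in Theorem 2 is $\alpha$.

For $m$ nonzero segments this holds with $\alpha=m$. Indeed, $\max_{|\eta|\le1}\prod_i|\sin\pi(t_i+\eta\cdot v_i)|$ is positive, continuous and periodic in $(t_i)$, and so is bounded below. The periodic entries for segments come from Theorem 4.

For the uniform distribution on a ball, Bessel asymptotics give $|\hat\kappa(\xi)|\asymp|\xi|^{-\alpha}\operatorname{dist}(|\xi|,Z)$ for large $|\xi|$. Here $\alpha=(d+1)/2$, and the set $Z$ of radial zeros is asymptotically equispaced. So the DIP is $\alpha$ under compact support. The same estimate gives $t_*=\alpha+d$ and $\int_{B_N}h\asymp N^{2\alpha+2d}$. The periodic DIP is therefore $\alpha+d/2$.

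Finally, let $d=1$ and let $\kappa$ be a density of bounded variation with a jump. Its derivative $\nu$ is a finite measure with an atom, and $\hat\nu(\xi)=2\pi i\xi\hat\kappa(\xi)$. It suffices to bound $\max_{|\eta|\le1}|\hat\nu(\xi+\eta)|$ away from zero. Suppose that this maximum tends to zero along a sequence $\xi_j$, and let $g$ be a weak-star limit point of $e_{-\xi_j}$ in $L_\infty(|\nu|)$. The entire function $\widehat{g\nu}$ vanishes on $[-1,1]$, so $g\nu=0$. But $|g|=1$ at the atom, a contradiction. $\square$
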